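\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\numberwithin{equation}{section}

\title[Steady Prandtl-Type Expansion via Confinement of Vorticity]{A Short Proof of the Steady Prandtl-Type Expansion\\ in the Half-Plane with Suction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazzucato, Wang, Wang, Wang, and Wei that steady Navier--Stokes flows in the half-plane with strong suction are described, up to a uniform error of the order of the viscosity $\epsilon$, by an Euler flow and an exponential boundary layer. The proof rests on two observations: (1) suction confines the vorticity of the remainder to a layer of width $O(\epsilon)$; (2) on fields with confined vorticity, a damping term large enough to make the linearized operator coercive is only an $O(\epsilon)$ perturbation. The solution then comes from the Lax--Milgram theorem and a contraction, starting from an approximate solution given by one formula. The argument also weakens the hypothesis of strong suction: the ratio of the tangential mismatch to the suction speed need only have supremum less than $2$.
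\end{abstract}

\maketitle

\section{Introduction}
We consider a steady viscous fluid that fills $\Omega=\{(x,y)\in\R^2:y>0\}$ and is drawn out through the wall at the speed $\alpha(x)>0$. Its velocity $U^\epsilon=(u^\epsilon,v^\epsilon)$ and pressure $p^\epsilon$ obey
\begin{equation}\label{nse}
\begin{cases}
U^\epsilon\cdot\nabla U^\epsilon+\nabla p^\epsilon=\epsilon\Delta U^\epsilon,\qquad \dv U^\epsilon=0,\\
U^\epsilon(x,0)=(\beta(x),-\alpha(x)),
\end{cases}
\end{equation}
where $\epsilon>0$ is the viscosity. The corresponding inviscid problem for $U^0=(u^0,v^0)$ is
\begin{equation}\label{ee}
\begin{cases}
U^0\cdot\nabla U^0+\nabla p^0=0,\qquad \dv U^0=0,\\
v^0(x,0)=-\alpha(x).
\end{cases}
\end{equation}
It prescribes only the normal velocity, so a boundary layer has to make up the mismatch
\begin{equation*}
\eta(x):=\beta(x)-u^0(x,0).
\end{equation*}
For constant data the layer is explicit: the asymptotic suction profile $(u^0+\eta e^{-\alpha y/\epsilon},-\alpha)$ solves \eqref{nse} exactly \cite{SG}. The question is whether this formula remains accurate when the data vary along the wall.

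For impermeable walls, steady Prandtl expansions have been justified on short plates by Guo and Nguyen \cite{GN} and Guo and Iyer \cite{GI}, and on longer ones, under conditions on the profile, by Gao and Zhang \cite{GZ} and Iyer and Masmoudi \cite{IM}. For unsteady flow through permeable walls, the exponential layer at the outflow was analyzed by Alekseenko \cite{Al} and Temam and Wang \cite{TW}. Li and Wang \cite{LW} studied the steady Prandtl equations with suction.

Problem \eqref{nse} was recently treated by Mazzucato, Wang, Wang, Wang, and Wei \cite{MWWWW}, under a hypothesis of strong suction. They construct a higher-order expansion and estimate its remainder on large rectangles, using the multiplier $\nabla^\perp(y\psi)$, where $\psi$ is the stream function, and Stokes estimates that are uniform in the size of the rectangle. Existence then follows from the Fredholm alternative, Schauder's theorem, and a passage to the limit in the domain. Our purpose is to prove their theorem by a more direct route, which needs none of these steps.

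We assume that, for some $\alpha_0>0$ and $s\geq4$,
\begin{equation}\label{reg}
\tilde\alpha:=\alpha-\alpha_0\in H^s(\R),\qquad \beta\in L^\infty(\R),\qquad \beta'\in H^{s-1}(\R).
\end{equation}
The Euler flow is taken to be continuous on $\overline\Omega$ and to satisfy, for some $\lambda_0>0$,
\begin{equation}\label{hyp}
-v^0\geq\lambda_0,\qquad u^0,\ y\nabla U^0\in L^\infty(\Omega),\qquad \theta:=\|\eta/\alpha\|_{L^\infty(\R)}<2.
\end{equation}
In particular, $\alpha\geq\lambda_0$. We prove the following.

\begin{theorem}\label{main}
Assume \eqref{reg}, and let $(U^0,p^0)$ be a solution of \eqref{ee} that satisfies \eqref{hyp}. For every sufficiently small $\epsilon>0$, problem \eqref{nse} has a strong solution $(U^\epsilon,p^\epsilon)$, with $U^\epsilon\in W^{2,\infty}(\Omega)+H^2(\Omega)$ and $p^\epsilon\in H^1_{\rm loc}(\Omega)$, such that
\begin{equation*}
\|(u^\epsilon-u^0-\eta e^{-\alpha y/\epsilon},\,v^\epsilon-v^0)\|_{C(\overline\Omega)}\leq C\epsilon.
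\end{equation*}
The constant $C$ does not depend on $\epsilon$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item Theorem \ref{main} contains \cite[Theorem 1.1]{MWWWW}, which has the same conclusion and assumes \eqref{reg} with $s>9/2$, together with $-v^0\geq\lambda_0$ and
\begin{equation*}
\lambda_0-\frac12\sqrt{\lambda_0^2+(\|u^0\|_{L^\infty}+\|\eta\|_{L^\infty})^2}>\|y\nabla U^0\|_{L^\infty}+\|\eta\|_{L^\infty}.
\end{equation*}
Indeed, this inequality forces all the norms in it to be finite, and its left side is at most $\lambda_0/2$. It therefore implies \eqref{hyp} with $\theta<1/2$.

\item In \eqref{hyp}, the sizes of $u^0$ and $y\nabla U^0$ are unrestricted. The only smallness condition concerns $|\eta|/\alpha$, the Reynolds number of the layer.

\item We do not construct the higher-order layer profiles of \cite{MWWWW}, and so we do not recover the auxiliary estimates given there for the remainder of the longer expansion. They are not needed for the theorem.
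\end{enumerate}
\end{remark}

The proof has four parts.

(i) The Euler flow is a potential flow. With $h$ the harmonic extension of $\eta/\alpha$, the field
\begin{equation*}
U^a=U^0-\epsilon\nabla^\perp\bigl(h\,(1-e^{-\alpha y/\epsilon})\bigr)
\end{equation*}
satisfies both boundary conditions exactly. Apart from an exponentially decaying term it is again a potential flow, so its residual is concentrated in the layer.

(ii) The operator linearized at $U^a$ need not be coercive, because of the strain of the outer flow. We add a damping term $\mu W$, with $\mu$ independent of $\epsilon$, and solve the damped problem on all of $\Omega$ by the Lax--Milgram theorem.

(iii) The flow carries vorticity toward the wall. One weighted energy estimate shows that if the force decays exponentially on the scale $\epsilon$, then so does $\omega=\curl W$. The same estimate applies to $\partial_xW$.

(iv) The damping has to be taken back. Modulo a gradient, $W$ equals $(\int_y^\infty\omega\,{\rm d}t,0)$, which is smaller than $\omega$ by a factor $\epsilon$ in the weighted norm. Hence $\mu W$ can be moved to the right side along with the nonlinear term, and the resulting map is a contraction.

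Several ingredients come from earlier work. The identification of the Euler flow, and the absorption of the layer's shear by a Hardy-type inequality, follow \cite{MWWWW}; the latter device also appears in \cite{TW}. The harmonic term in $U^a$ is the classical displacement effect \cite{Li}. Truncated exponential weights are Agmon's \cite{Ag}. Miklav\v{c}i\v{c} \cite{Mi} used weighted spaces to remove $0$ from the spectrum of the linearization at the asymptotic suction profile. In a Liouville theorem for the half-plane with outflow, Sun and Zhang \cite{SZ} also pass from a weighted bound on the vorticity to an $L^2$ bound on the velocity. What we add is the combination (ii)--(iv), which replaces the multiplier estimate and the existence scheme of \cite{MWWWW}, and makes the single formula in (i) sufficient.

\medskip

Section \ref{approx} constructs $U^a$ and bounds its residual. Section \ref{linear} treats the damped linear problem, and Section \ref{exist} the nonlinear problem for the remainder. Theorem \ref{main} is deduced in Section \ref{final}.

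\medskip

\textbf{Notation}: We write $(u,v)^\perp=(-v,u)$, $\nabla^\perp=(-\partial_y,\partial_x)$, and $\curl(u,v)=\partial_xv-\partial_yu$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Throughout, $0<\epsilon\leq1$, constants $C$ are independent of $\epsilon$, and
\begin{equation*}
z=y/\epsilon,\qquad\kappa=\lambda_0/6,\qquad [f]_0=\|e^{\kappa z}f\|,\qquad[f]_1^2=[f]_0^2+[\partial_xf]_0^2.
\end{equation*}
At a fixed height $y$, we let $\|f\|_{H^1_x}$ be the $H^1(\R)$ norm of $f(\cdot,y)$, and we put $\|f\|_{\mathcal A}=\|f(\cdot,y)\|_{L^\infty(\R)}+\|\partial_xf(\cdot,y)\|_{L^2(\R)}$. Since $H^1(\R)\subset L^\infty(\R)$,
\begin{equation}\label{alg}
\|f\|_{\mathcal A}\leq C\|f\|_{H^1_x},\qquad\|fg\|_{\mathcal A}\leq \|f\|_{\mathcal A}\|g\|_{\mathcal A},\qquad\|fg\|_{H^1_x}\leq C\|f\|_{\mathcal A}\|g\|_{H^1_x}.
\end{equation}

\section{Approximate Solution}\label{approx}

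\subsection{Interior profiles}
Let $\mathcal P_y$ be the Poisson kernel of $\Omega$, and let $\mathcal H$ be the Hilbert transform. Their Fourier multipliers are $e^{-y|\xi|}$ and $-i\operatorname{sgn}\xi$. Both operators have norm at most one on every $H^r(\R)$, and $\partial_y\mathcal P_y=-\partial_x\mathcal H\mathcal P_y$.

\begin{lemma}\label{euler}
There is a constant $\beta_0\in\R$ such that
\begin{equation}\label{U0}
U^0=(\beta_0-\mathcal P_y*\mathcal H\tilde\alpha,\ -\alpha_0-\mathcal P_y*\tilde\alpha).
\end{equation}
In particular, $\curl U^0=0$.
\end{lemma}

\begin{proof}
Write $U^0=\nabla^\perp\psi$ and $\omega^0=\curl U^0$. Since $\partial_x\psi=v^0\leq-\lambda_0$, the map $(x,y)\mapsto(\psi,y)$ is a $C^1$ diffeomorphism of $\Omega$ onto $\R\times(0,\infty)$. The field $U^0$ is locally Lipschitz by \eqref{hyp}, and \eqref{ee} reads
\begin{equation*}
\nabla\bigl(p^0+\tfrac12|U^0|^2\bigr)=\omega^0\nabla\psi.
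\end{equation*}
Thus $p^0+\frac12|U^0|^2=\Gamma(\psi)$ for a locally Lipschitz function $\Gamma$, and $\omega^0=\Gamma'(\psi)$ almost everywhere. Now $|\omega^0|\leq C/y$, while $\psi$ takes every real value on every horizontal line. Letting $y\to\infty$ gives $\Gamma'=0$, so $\omega^0=0$.

The right side of \eqref{U0} with $\beta_0=0$ is bounded, is free of divergence and curl, and has second component $-\alpha$ on the wall. Let $(\tilde u,\tilde v)$ be $U^0$ minus this field. Then $\tilde u-i\tilde v$ is holomorphic in $\Omega$, real on $\partial\Omega$, and has bounded real part. By Schwarz reflection and Liouville's theorem, it is a real constant.
\end{proof}

\begin{remark}
Conversely, if $\inf\alpha>0$, then \eqref{U0} with $p^0=-\frac12|U^0|^2$ solves \eqref{ee} and meets the first two conditions in \eqref{hyp}, for any $\beta_0$. This follows from the maximum principle and the gradient estimate for bounded harmonic functions.
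\end{remark}

By Lemma \ref{euler}, $\eta=\beta-\beta_0+\mathcal H\tilde\alpha$. Hence $\eta/\alpha$ is bounded and $\gamma:=(\eta/\alpha)'\in H^3(\R)$. Define
\begin{equation*}
h=\mathcal P_y*(\eta/\alpha),\qquad\text{so that}\qquad |h|\leq\theta,\qquad\nabla h=(\mathcal P_y*\gamma,\,-\mathcal P_y*\mathcal H\gamma).
\end{equation*}
These formulas and \eqref{U0} give, uniformly in $y\geq0$,
\begin{equation}\label{coef}
\|f\|_{\mathcal A}+\sum_{j=1}^3\|\nabla^jf\|_{H^1_x}\leq C\qquad\text{for }f\in\{\alpha,u^0,v^0,h\}.
\end{equation}

\subsection{Construction of approximate solution}
Let $\chi=e^{-\alpha(x)z}$, and set
\begin{equation}\label{Ua}
U^a=(u^a,v^a):=U^0-\epsilon\nabla^\perp\bigl(h(1-\chi)\bigr),\qquad\omega^a:=\curl U^a.
\end{equation}
Then $U^a=E+B$, where
\begin{equation*}
E=U^0-\epsilon\nabla^\perp h,\qquad B=\epsilon\nabla^\perp(h\chi)=b\chi,\qquad b=(\alpha h-\epsilon\partial_yh,\ \epsilon\partial_xh-y\alpha'h).
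\end{equation*}
The field $E$ is free of divergence and curl, because $h$ is harmonic. By \eqref{alg} and \eqref{coef},
\begin{equation}\label{Eb}
\|E\|_{\mathcal A}+\|\nabla E\|_{H^1_x}\leq C,\qquad\|b\|_{\mathcal A}+\|\nabla b\|_{H^1_x}+\|\nabla^2b\|_{H^1_x}\leq C(1+y).
\end{equation}
Moreover, $\partial_x\chi=-z\alpha'\chi$, $\epsilon\partial_y\chi=-\alpha\chi$, and $\|\chi\|_{\mathcal A}\leq C(1+z)e^{-6\kappa z}$. Each term in an $x$-derivative of $b\chi$ contains a derivative of $b$ or of $\alpha$, and this factor lies in $H^1_x$. Absorbing powers of $1+z\geq1+y$ into the exponential, we obtain
\begin{equation}\label{B}
\|B\|_{\mathcal A}+\epsilon\|\partial_yB\|_{\mathcal A}+\|\partial_xB\|_{H^1_x}+\|\partial_x^2B\|_{H^1_x}+\epsilon\|\partial_x\partial_yB\|_{H^1_x}\leq Ce^{-3\kappa z}.
\end{equation}

\begin{proposition}\label{prop-a}
The field $U^a\in W^{2,\infty}(\Omega)$ is divergence-free, and $U^a(x,0)=(\beta,-\alpha)$. For small $\epsilon$, the following bounds hold on $\Omega$, with $C$ and $K$ independent of $\epsilon$:
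\begin{gather}
|U^a-U^0-(\eta\chi,0)|\leq C\epsilon,\qquad -v^a\geq3\kappa,\label{a1}\\
|U^a|+|\partial_xU^a|\leq C,\qquad|\omega^a|+|\partial_x\omega^a|\leq C\epsilon^{-1}e^{-2\kappa z},\label{a2}\\
|(\xi\cdot\nabla U^a)\cdot\xi|\leq\Bigl(\frac{\theta\alpha^2}{2\epsilon}\chi+K\Bigr)|\xi|^2\qquad\text{for all }\xi\in\R^2.\label{a3}
\end{gather}
\end{proposition}

\begin{proof}
The regularity follows from \eqref{coef}, and $\dv U^a=0$ by construction. Expanding \eqref{Ua} gives
\begin{equation*}
U^a-U^0=(\alpha h\chi,\,-y\alpha'h\chi)-\epsilon(1-\chi)\nabla^\perp h.
\end{equation*}
At $y=0$ this equals $(\eta,0)$, which is the boundary condition. Since $|\alpha h-\eta|=\alpha|h(x,y)-h(x,0)|\leq Cy$ and $y\chi\leq\epsilon/\lambda_0$, we get the first bound in \eqref{a1}. The second follows because $-v^0\geq6\kappa$.

As $\omega^a=\curl B$, \eqref{a2} follows from \eqref{Eb} and \eqref{B}. In particular, $\partial_xu^a$, $\partial_xv^a$, and $\partial_yv^a=-\partial_xu^a$ are uniformly bounded. The remaining entry of $\nabla U^a$ is $\partial_yu^a=-\epsilon^{-1}\alpha^2h\chi+O(1)$. Now \eqref{a3} follows from $|h|\leq\theta$ and $|\xi_1\xi_2|\leq\frac12|\xi|^2$.
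\end{proof}

\subsection{Residual}
We define $R:=U^a\cdot\nabla U^a-\epsilon\Delta U^a-\frac12\nabla|E|^2$.

\begin{lemma}\label{res}
$[R]_1\leq C\epsilon^{1/2}$.
\end{lemma}

\begin{proof}
We have $\Delta E=0$, $E\cdot\nabla E=\frac12\nabla|E|^2$, and $(\alpha\partial_y+\epsilon\partial_y^2)(b\chi)=(\epsilon\partial_y^2b-\alpha\partial_yb)\chi$. Therefore
\begin{align*}
R&=U^a\cdot\nabla B+B\cdot\nabla E-\epsilon\Delta B\\
&=u^a\partial_xB+B\cdot\nabla E-\epsilon\partial_x^2B+(\alpha\partial_yb-\epsilon\partial_y^2b)\chi+(v^a+\alpha)\partial_yB.
\end{align*}
By \eqref{alg}, \eqref{Eb}, and \eqref{B}, the first four terms are bounded by $Ce^{-3\kappa z}$ in $H^1_x$. In the last term, $v^a+\alpha=-\int_0^y\partial_xu^a\,{\rm d}t$ has $H^1_x$ norm at most $C\epsilon z$, while $\|\partial_yB\|_{\mathcal A}\leq C\epsilon^{-1}e^{-3\kappa z}$. Thus $\|R\|_{H^1_x}\leq Ce^{-2\kappa z}$, and $[R]_1^2\leq C\int_0^\infty e^{-2\kappa y/\epsilon}\,{\rm d}y\leq C\epsilon$.
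\end{proof}

\section{Estimates for Damped Linear Problem}\label{linear}
From now on, $\epsilon$ is small enough for Proposition \ref{prop-a} to apply. We look for $U^\epsilon=U^a+W$, and write $\omega=\curl W$. In view of the identities
\begin{equation}\label{rot}
U^a\cdot\nabla W+W\cdot\nabla U^a=\omega(U^a)^\perp+\omega^aW^\perp+\nabla(U^a\cdot W),\qquad W\cdot\nabla W=\omega W^\perp+\tfrac12\nabla|W|^2,
\end{equation}
problem \eqref{nse} becomes
\begin{equation}\label{rem}
\begin{cases}
-\epsilon\Delta W+\omega(U^a)^\perp+\omega^aW^\perp+\nabla q=-R-\omega W^\perp,\\
\dv W=0,\qquad W(x,0)=0,
\end{cases}
\end{equation}
where $q=p^\epsilon+\frac12|E|^2+U^a\cdot W+\frac12|W|^2$.

Let $\mathcal V$ be the closure in $H^1(\Omega)$ of the smooth, compactly supported, divergence-free fields. These fields are exactly the $\nabla^\perp\phi$ with $\phi\in C_c^\infty(\Omega)$. For $W\in\mathcal V$, integration by parts gives $\|\nabla W\|=\|\omega\|$. We quote the classical regularity theorem for the Stokes operator, and use it only qualitatively.

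\begin{lemma}[{\cite[Chapter III, Theorem 2.1.1]{So}}]\label{stokes}
Let $W\in\mathcal V$ and $f\in L^2(\Omega)$ satisfy $\langle\nabla W,\nabla\Phi\rangle=\langle f,\Phi\rangle$ for all $\Phi\in\mathcal V$. Then $W\in H^2(\Omega)$, and $-\Delta W+\nabla q=f$ for some $q\in H^1_{\rm loc}(\Omega)$.
\end{lemma}

With $K$ as in \eqref{a3}, fix $\mu=K+1$ and define
\begin{equation*}
a(W,\Phi)=\epsilon\langle\nabla W,\nabla\Phi\rangle+\langle\omega(U^a)^\perp+\omega^aW^\perp,\Phi\rangle+\mu\langle W,\Phi\rangle.
\end{equation*}
The damped linear problem is to find $W\in\mathcal V$ with
\begin{equation}\label{lin}
a(W,\Phi)=\langle F,\Phi\rangle\qquad\text{for all }\Phi\in\mathcal V.
\end{equation}

\subsection{Energy estimate}
If $W\in\mathcal V$, then $|W(x,y)|^2\leq y\int_0^\infty|\partial_yW(x,t)|^2\,{\rm d}t$ for almost every $x$. Consequently, for any $c>0$,
\begin{equation}\label{hardy}
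\int_0^\infty e^{-cz}|W(x,y)|^2\,{\rm d}y\leq\frac{\epsilon^2}{c^2}\int_0^\infty|\partial_yW(x,y)|^2\,{\rm d}y.
\end{equation}
Taking $c=2\kappa$ and using \eqref{a2}, we find
\begin{equation}\label{hardy2}
\|e^{-\kappa z}W\|\leq C\epsilon\|\omega\|,\qquad[\omega^aW]_0\leq C\|\omega\|.
\end{equation}

\begin{lemma}\label{energy}
If $[F]_0<\infty$, then \eqref{lin} has a unique solution $W\in\mathcal V$, and $\|\omega\|\leq C[F]_0$.
\end{lemma}

\begin{proof}
The form $a$ is bounded on $\mathcal V$. For $W\in\mathcal V$, both $U^a\cdot\nabla W$ and $\nabla(U^a\cdot W)$ are orthogonal to $W$. Hence \eqref{rot}, \eqref{a3}, and \eqref{hardy} with $c=\alpha(x)$ give
\begin{equation*}
a(W,W)=\epsilon\|\nabla W\|^2+\langle W\cdot\nabla U^a,W\rangle+\mu\|W\|^2\geq\Bigl(1-\frac\theta2\Bigr)\epsilon\|\nabla W\|^2+\|W\|^2.
\end{equation*}
Since $\theta<2$, the Lax--Milgram theorem applies. For the solution, \eqref{hardy2} yields
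\begin{equation*}
\Bigl(1-\frac\theta2\Bigr)\epsilon\|\omega\|^2\leq\langle F,W\rangle\leq[F]_0\|e^{-\kappa z}W\|\leq C\epsilon[F]_0\|\omega\|.\qedhere
\end{equation*}
\end{proof}

\subsection{Weighted vorticity estimate}
The next lemma expresses the confinement of vorticity by suction.

\begin{lemma}\label{confine}
The solution in Lemma \ref{energy} satisfies $[\omega]_0\leq C[F]_0$.
\end{lemma}

\begin{proof}
Put $G=F-\omega^aW^\perp$. By \eqref{hardy2} and Lemma \ref{energy},
\begin{equation}\label{G}
\|\omega\|+[G]_0\leq C[F]_0.
\end{equation}
Lemma \ref{stokes} gives $\omega\in H^1(\Omega)$. Taking $\Phi=\nabla^\perp\phi$ in \eqref{lin} and integrating by parts, we obtain the vorticity equation
\begin{equation}\label{vort}
\epsilon\langle\nabla\omega,\nabla\phi\rangle+\langle U^a\cdot\nabla\omega,\phi\rangle+\mu\langle\omega,\phi\rangle=-\langle G,\nabla^\perp\phi\rangle,
\end{equation}
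first for $\phi\in C_c^\infty(\Omega)$ and then, by density, for $\phi\in H^1_0(\Omega)$.

For $N>0$, let $m(y)=e^{\kappa\min(z,N)}-1$. This weight is bounded, Lipschitz, and zero on the wall, so $\phi=m^2\omega$ is admissible. Set
\begin{equation*}
X=\epsilon\|m'\omega\|=\kappa\|\mathbf 1_{\{z<N\}}e^{\kappa z}\omega\|,\qquad Y=\epsilon\|m\nabla\omega\|.
\end{equation*}
We have $mm'\geq0$, and $\kappa m=\epsilon m'-\kappa$ wherever $m'\neq0$. Since $\dv U^a=0$ and $-v^a\geq3\kappa$, the transport term satisfies
\begin{equation*}
\epsilon\langle U^a\cdot\nabla\omega,m^2\omega\rangle=\epsilon\int_\Omega(-v^a)mm'\omega^2\geq3\int_\Omega(\epsilon m'-\kappa)\epsilon m'\omega^2\geq3X^2-3\kappa X\|\omega\|.
\end{equation*}
The damping term is nonnegative. For the other two terms, the Cauchy--Schwarz inequality gives
\begin{equation*}
\epsilon^2\langle\nabla\omega,\nabla(m^2\omega)\rangle\geq Y^2-2XY,\qquad\epsilon|\langle G,\nabla^\perp(m^2\omega)\rangle|\leq[G]_0(2X+Y).
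\end{equation*}
Multiplying \eqref{vort} by $\epsilon$ and using \eqref{G}, we conclude that
\begin{equation*}
X^2+\tfrac12Y^2\leq3X^2-2XY+Y^2\leq C[F]_0(X+Y).
\end{equation*}
Thus $X\leq C[F]_0$, with $C$ independent of $N$. Let $N\to\infty$.
\end{proof}

\subsection{Tangential derivative estimate}
For $\ell\neq0$, write $\tau_\ell f(x,y)=f(x+\ell,y)$ and $D_\ell f=(\tau_\ell f-f)/\ell$. Horizontal translations preserve $\mathcal V$ and $[\,\cdot\,]_0$.

\begin{proposition}\label{prop-lin}
If $[F]_1<\infty$, then the solution $W=:SF$ of \eqref{lin} satisfies $[\omega]_1\leq C[F]_1$.
\end{proposition}

\begin{proof}
The difference quotient $D_\ell W\in\mathcal V$ solves \eqref{lin} with the force
\begin{equation*}
F_\ell=D_\ell F-(\tau_\ell\omega)\,D_\ell(U^a)^\perp-(D_\ell\omega^a)\,\tau_\ell W^\perp.
\end{equation*}
By \eqref{a2}, \eqref{hardy2}, and Lemma \ref{confine},
\begin{equation*}
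[F_\ell]_0\leq[\partial_xF]_0+C[\omega]_0+C\epsilon^{-1}\|e^{-\kappa z}W\|\leq C[F]_1.
\end{equation*}
A second use of Lemma \ref{confine} gives $[D_\ell\omega]_0\leq C[F]_1$ for all $\ell$. Hence $[\partial_x\omega]_0\leq C[F]_1$.
\end{proof}

\section{Existence of the Remainder}\label{exist}

\subsection{Fields with confined vorticity}
Define
\begin{equation*}
\mathcal X=\{W\in\mathcal V:\|W\|_{\mathcal X}:=[\omega]_1<\infty\},\qquad JW=\Bigl(\int_y^\infty\omega(x,t)\,{\rm d}t,\ 0\Bigr).
\end{equation*}

\begin{lemma}\label{space}
The space $\mathcal X$ is complete. For $W\in\mathcal X$,
\begin{gather}
\langle JW,\Phi\rangle=\langle W,\Phi\rangle\quad\text{for all }\Phi\in\mathcal V,\qquad[JW]_1\leq C\epsilon\|W\|_{\mathcal X},\label{J}\\
\sup_{y\geq0}\|W\|_{H^1_x}\leq C\epsilon^{1/2}\|W\|_{\mathcal X}.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
e^{\kappa y/\epsilon}\int_y^\infty\omega(x,t)\,{\rm d}t=\int_y^\infty e^{-\kappa(t-y)/\epsilon}\,e^{\kappa t/\epsilon}\omega(x,t)\,{\rm d}t.
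\end{equation*}
Young's convolution inequality therefore gives $[JW]_k\leq(\epsilon/\kappa)[\omega]_k$ for $k=0,1$. Since $\curl JW=\omega$, the field $JW-W\in L^2(\Omega)$ is orthogonal to every $\nabla^\perp\phi$ with $\phi\in C_c^\infty(\Omega)$, and hence to $\mathcal V$. This proves \eqref{J}.

The choice $\Phi=W$ gives $\|W\|\leq\|JW\|$, so
\begin{equation*}
\|W\|\leq(\epsilon/\kappa)[\omega]_0,\qquad\|\nabla W\|\leq[\omega]_0.
\end{equation*}
A Cauchy sequence in $\mathcal X$ thus converges in $\mathcal V$, and completeness follows. Applying the same two bounds to $D_\ell W$, we get $\|\partial_xW\|\leq(\epsilon/\kappa)[\partial_x\omega]_0$ and $\|\nabla\partial_xW\|\leq[\partial_x\omega]_0$. Hence $W\in H^1((0,\infty);H^1(\R))$, and
\begin{equation*}
\sup_{y\geq0}\|W\|_{H^1_x}^2\leq2\int_0^\infty\|W\|_{H^1_x}\|\partial_yW\|_{H^1_x}\,{\rm d}y\leq\frac{2\epsilon}{\kappa}[\omega]_1^2.\qedhere
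\end{equation*}
\end{proof}

\subsection{Existence for nonlinear problem}
We now remove the damping and restore the quadratic term at the same time.

\begin{proposition}\label{prop-nl}
For sufficiently small $\epsilon$, problem \eqref{rem} has a solution with $W\in\mathcal X\cap H^2(\Omega)$ and $q\in H^1_{\rm loc}(\Omega)$, such that
\begin{equation*}
\|W\|_{\mathcal X}\leq C\epsilon^{1/2},\qquad\|W\|_{C(\overline\Omega)}\leq C\epsilon.
\end{equation*}
\end{proposition}

\begin{proof}
For $W\in\mathcal X$, set
\begin{equation*}
T(W)=S\bigl(-R-\omega W^\perp+\mu JW\bigr).
\end{equation*}
By \eqref{alg} and \eqref{sup}, any $W,\widetilde W\in\mathcal X$ satisfy
\begin{equation*}
[\omega\widetilde W^\perp]_1\leq C[\omega]_1\sup_{y\geq0}\|\widetilde W\|_{H^1_x}\leq C\epsilon^{1/2}\|W\|_{\mathcal X}\|\widetilde W\|_{\mathcal X}.
\end{equation*}
Combine this with Lemma \ref{res}, Proposition \ref{prop-lin}, and \eqref{J}, and recall that $\mu$ does not depend on $\epsilon$. For $W$ and $\widetilde W$ in the closed unit ball of $\mathcal X$, we obtain
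\begin{equation*}
\|T(W)\|_{\mathcal X}\leq C\epsilon^{1/2},\qquad\|T(W)-T(\widetilde W)\|_{\mathcal X}\leq C\epsilon^{1/2}\|W-\widetilde W\|_{\mathcal X}.
\end{equation*}
For small $\epsilon$, the map $T$ is thus a contraction of that ball. Its fixed point satisfies $\|W\|_{\mathcal X}\leq C\epsilon^{1/2}$, and then $\|W\|_{L^\infty(\Omega)}\leq C\epsilon$ by \eqref{sup}.

In the equation \eqref{lin} for the fixed point, the terms $\mu\langle W,\Phi\rangle$ and $\mu\langle JW,\Phi\rangle$ cancel by \eqref{J}. What remains is
\begin{equation*}
\epsilon\langle\nabla W,\nabla\Phi\rangle=-\langle R+\omega W^\perp+\omega(U^a)^\perp+\omega^aW^\perp,\Phi\rangle\qquad\text{for all }\Phi\in\mathcal V.
\end{equation*}
The force on the right belongs to $L^2(\Omega)$. Lemma \ref{stokes} gives $W\in H^2(\Omega)\subset C(\overline\Omega)$ and a pressure $q$ for which \eqref{rem} holds almost everywhere.
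\end{proof}

\section{Proof of Main Theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
With $(W,q)$ from Proposition \ref{prop-nl}, put
\begin{equation*}
U^\epsilon=U^a+W,\qquad p^\epsilon=q-\tfrac12|E|^2-U^a\cdot W-\tfrac12|W|^2.
\end{equation*}
By Proposition \ref{prop-a}, \eqref{rot}, and \eqref{rem}, this pair is a strong solution of \eqref{nse} with the stated regularity. Finally, \eqref{a1} and Proposition \ref{prop-nl} give
\begin{equation*}
|U^\epsilon-U^0-(\eta e^{-\alpha y/\epsilon},0)|\leq|U^a-U^0-(\eta\chi,0)|+|W|\leq C\epsilon\qquad\text{on }\overline\Omega.\qedhere
\end{equation*}
\end{proof}

\end{document}
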